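\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\barPhi}{\overline{\Phi}}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\avg}{avg}

\title{On the familywise error rate of Hochberg's procedure for two-sided p-values under Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the familywise error rate (FWER) of Hochberg's step-up procedure for $K$ two-sided tests whose null statistics are jointly Gaussian. We ask whether the procedure is valid without any condition on the correlations. At the conventional level $0.05$, this was known for at most three true nulls. We prove it for every $K$ and every correlation matrix, with arbitrary p-values for the false nulls. The worst-case FWER at this level is therefore exactly $0.05$. The proof moves one null statistic along its regression line while the residuals stay frozen. We bound the probability that this movement destroys a threshold crossing, without a union bound over the tests, and show that the conservativeness of Hochberg's thresholds covers this loss.
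\end{abstract}

\section{Introduction}

The procedure of \citet{Hochberg1988} compares $K$ ordered p-values with $\alpha/K,\alpha/(K-1),\ldots,\alpha$ and rejects all hypotheses up to the last one that passes. Its error criterion is the familywise error rate (FWER), the probability of rejecting a true null. It makes every rejection that Holm's procedure makes, and sometimes more. Unlike Holm's procedure, it needs a dependence assumption. Its validity is deduced from the inequality of \citet{Simes1986}, which holds under independence and under positive dependence \citep{Sarkar1998,BY2001}. Under arbitrary dependence, its FWER can be about $2\alpha$ \citep{RS2006}.

Two-sided Gaussian tests are a standard application, but the positive-dependence theorems cover only special correlation matrices \citep{KR1981}. The Simes inequality for general matrices is a long-standing conjecture; see \citet{CRW2025} and \citet{Zhang2026}. The gap has practical consequences. Regulatory guidance discourages Hochberg's procedure in confirmatory trials outside the cases where it is known to be valid \citep{FDA2022}. Simulations cannot close the gap: the analogous conjecture for the Benjamini--Hochberg (BH) procedure had similar support and is false \citep{Dobriban2026,Lei2026}.

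We settle the question for Hochberg's procedure at the level most often used. Let the true-null statistics be $N(0,\Sigma)$ for a correlation matrix $\Sigma$, and let the other p-values be arbitrary. Theorem~\ref{thm:main} gives
\[
 \sup_{K\ge1}\ \sup_{\Sigma}\ \FWER=0.05\qquad\text{at }\alpha=0.05 .
\]
The correlations may have any signs and sizes, and $\Sigma$ may be singular. The theorem concerns this one level, and it does not prove the Simes conjecture.

Our starting point is the freezing argument of \citet[Theorem~3.1]{LW2026}, who study the BH procedure for one-sided p-values. They regress all statistics on one true null and hold the residuals fixed. The leave-one-out rejection count can then change only when a coordinate passes a threshold. Their union bound over coordinates and thresholds suits a fixed $K$ and a vanishing level. We need an exact inequality at a fixed level for all $K$, and this takes two additions.

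First, only a coordinate that moves \emph{toward} zero can cause harm, and few such coordinates can be decisive together. Lemma~\ref{lem:loss} makes this precise by sliding a decisive coordinate into the acceptance interval, where it must rank among the deepest. Second, Hochberg's thresholds leave a margin at every rejection count other than the smallest and the largest. Lemma~\ref{lem:margin} bounds this margin through pair probabilities. With $n$ true nulls, the two effects combine as
\[
 \FWER\le\alpha+\alpha^2\Bigl(\sum_j a_jd_j-b_ns\Bigr),
\]
where the sum is the loss and $b_ns$ is the margin. We compare them using the smallest absolute correlation and the largest eigenvalue of $\Sigma$. The comparison ends in a short list of evaluations of elementary formulas.

The closest earlier work is \citet{Zhang2026}. That paper proves the two-sided Simes inequality for three tests at level $0.05$, with computer assistance. It also treats each fixed dimension below an unspecified level that depends on the dimension, and large dimensions with sparse or block covariance. Two tests were handled by \citet{SC1996}, and certain pairwise comparisons by \citet{Yekutieli2008}. \citet{Wei2026} obtains a dimension-free bound of order $\alpha\log(1/\alpha)$ for BH under Gaussian dependence, which does not give control at the nominal level. \citet{GT2018} study Hochberg's procedure under a model of negative dependence. For one-sided tests our theorem has no exact analogue, since two negatively correlated statistics can violate the level \citep{HR1995,SC1996}.

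Among our tools, the leave-one-out representation is standard in multiple testing \citep{BY2001}. The sliding step adapts the device behind Gaussian anti-concentration bounds for maxima and order statistics \citep{Nazarov2003,CCK2015,Kozbur2021}.

Section~\ref{sec:model} states the theorem and two auxiliary bounds. Section~\ref{sec:line} derives the loss and the margin. Section~\ref{sec:strong} treats matrices whose correlations are all strong, and Section~\ref{sec:weak} treats the rest. Two calculations are deferred to the appendices.

\section{Model and main result}\label{sec:model}

\subsection{Gaussian model and FWER benchmark}

Write $\phi$ and $\barPhi$ for the standard normal density and upper tail. Put $p(x)=2\barPhi(x)$ and $h=\phi/\barPhi$. Hochberg's procedure finds the smallest $j\le K$ such that at most $j-1$ p-values exceed $\alpha/j$. It rejects the p-values at most $\alpha/j$, and rejects nothing if there is no such $j$.

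\begin{theorem}\label{thm:main}
Suppose the true-null p-values are $P_i=p(|X_i|)$, $i=1,\ldots,n$, where $X\sim N(0,\Sigma)$ and $\Sigma$ is any correlation matrix. Let the other $K-n$ p-values be arbitrary. At $\alpha=0.05$, Hochberg's procedure satisfies $\FWER\le0.05$.
\end{theorem}

Equality holds when all $K$ p-values equal one null p-value. From now on, $\alpha=0.05$. Let
\[
 \cH=\bigcup_{j=1}^n\{\text{at most $j-1$ of $P_1,\ldots,P_n$ exceed }\alpha/j\}.
\]
Suppose the procedure stops at $j$ and rejects a true null. If $j'-1$ true-null p-values exceed $\alpha/j$, then $j'\le\min(j,n)$, so $\cH$ occurs at index $j'$. It therefore suffices to prove $\PP(\cH)\le\alpha$.

The case $n=1$ is immediate, and $n=2$ is the bivariate Simes inequality \citep{SC1996}. We assume $n\ge3$. We also take $\Sigma$ nonsingular. This loses nothing, because $\cH$ has a boundary of probability zero and so $\PP(\cH)$ is continuous in $\Sigma$.

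Define $t_j$ by $p(t_j)=\alpha/j$. To five decimals,
\[
 t_1=1.95996,\quad t_2=2.24140,\quad t_3=2.39398,\quad t_4=2.49771,\quad
 t_{10}=2.80703,\quad t_{200}=3.66226 .
\]
We use that $h'=h(h-x)$, that $h(x)-x$ is positive and decreasing, and that $h(x)>(3x+\sqrt{x^2+8})/4$ for $x>0$ \citep{Sampford1953}. The symbol $\avg$ denotes an average over indices or over ordered pairs of distinct indices.

\subsection{Pair probabilities and the largest eigenvalue}

For standard normal $(Z,Z')$ with correlation $\rho$, put
\[
 \Lambda(t,x;\rho)=\frac{\PP(|Z|\ge t,\ |Z'|\ge x)}{p(t)p(x)}.
\]

\begin{lemma}\label{lem:pair}
The function $\Lambda$ depends on $\rho$ through $|\rho|$ and is nondecreasing in $|\rho|$ and in $x$. Moreover,
\begin{equation}\label{eq:upper}
 \Lambda(t_1,t_1;\rho)\le1+10.5\rho^2+0.62\rho^4+7.89\rho^6,
\end{equation}
and $\Lambda(t,x;\rho)\ge1+L\rho^2$ for all $\rho$ when $(t,x,L)$ is one of
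\[
 (t_1,t_3,14.9),\qquad(t_1,t_4,16),\qquad(t_1,t_{10},19),\qquad(t_2,t_{200},39).
\]
\end{lemma}

The proof is in Appendix~\ref{app:pair}. With $\rho_{il}=\Sigma_{il}$, define
\[
 r=\min_{i\ne l}|\rho_{il}|,\qquad
 \bar\rho^{\,2}=\avg_{i\ne l}\rho_{il}^2,\qquad
 \kappa=\frac{\lambda_{\max}(\Sigma)}n,\qquad
 \tau=20^{2-1/\kappa},
\]
and let $\theta=\alpha^{-2}\,\PP(P_i\le\alpha\text{ for all }i)$. Write $D(f\|u)=f\log\frac fu+(1-f)\log\frac{1-f}{1-u}$.

\begin{lemma}\label{lem:spectral}
For $0<u<f\le1$,
\begin{equation}\label{eq:chernoff}
 \PP(\text{at least $fn$ of the $P_i$ are at most }u)\le e^{-D(f\|u)/\kappa}.
\end{equation}
Also $\theta\le\min\{\tau,\Lambda(t_1,t_1;r)\}$ and $\bar\rho\ge(n\kappa-1)/(n-1)$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{\max}(\Sigma)$. By \citet[Theorem~1]{CDP2015}, nonnegative functions $f_i$ satisfy
\[
 \EE\prod_if_i(X_i)\le\prod_i\{\EE f_i(X_i)^\lambda\}^{1/\lambda}.
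\]
Take $f_i=\exp(v\one\{P_i\le u\}/\lambda)$, apply Markov's inequality, and optimize over $v>0$. This gives \eqref{eq:chernoff}, whose case $f=1$, $u=\alpha$ is $\theta\le\tau$. Keeping only the least correlated pair gives the other bound on $\theta$. Finally, the eigenvalues of $\Sigma-I$ sum to zero, and their squares sum to $n(n-1)\bar\rho^{\,2}$. By Cauchy--Schwarz, $(\lambda-1)^2n/(n-1)\le n(n-1)\bar\rho^{\,2}$.
\end{proof}

\section{Stability along a regression line}\label{sec:line}

\subsection{A leave-one-out decomposition}

For large $n$ it helps to merge neighboring thresholds. Partition $\{1,\ldots,n\}$ into intervals $[j,\bar j]$, called blocks and indexed by their left endpoints. Put
\[
 a_j=\frac n{j(n+1-\bar j)},\qquad
 b_n=\frac{n-2}{2(n-1)},\qquad c_n=\frac{n-2}{2(2n-1)}.
\]
The partition is \emph{admissible} if $1,2,n-1,n$ are singleton blocks and $a_j\le a_2=1-b_n$ for all blocks other than $1$ and $n$. Note that $a_1=a_n=1$. The partition into singletons is admissible.

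Fix $i$. Changing signs of the other statistics, which leaves their p-values unchanged, assume $\rho_l:=\rho_{il}\ge0$. Write $X_l=\rho_lX_i+Y_l$, where $Y$ is independent of $X_i$ and $Y_l$ has variance $\sigma_l^2=1-\rho_l^2$. Freeze $Y$ and consider the line
\[
 X_l(y)=\rho_ly+Y_l,\qquad l\ne i,\quad y>0.
\]
Say that block $j$ \emph{crosses} at $y$ if at most $\bar j-1$ of these $n-1$ coordinates lie in $(-t_j,t_j)$. Block $n$ always crosses. Let $J_i(y)$ be the first block that crosses at $y$, and let $J_i$ be the same quantity for the observed vector.

Take $V$ uniform on $(0,1)$ and independent of $X$, and define $x_j$ by $p(x_j)=V\alpha/j$. Then $x_1\le\cdots\le x_n$. By symmetry, $J_i(x_j)$ has the law of $J_i$ given $P_i\le\alpha/j$. Define
\begin{align*}
 s&=\alpha^{-1}\avg_i\PP\{J_i(x_1)>1,\ J_i(x_n)<n\},\\
 d_j&=\alpha^{-1}\avg_i\PP\{J_i(x_j)=j,\text{ and block $j$ fails to cross at some }y\in[x_j,x_n]\}.
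\end{align*}

\begin{lemma}\label{lem:decomp}
For every admissible partition,
\[
 \PP(\cH)\le\alpha+\alpha^2\Bigl(\sum_{j<n}a_jd_j-b_ns\Bigr),
\]
where the sum runs over blocks. Moreover, $d_1\le\theta$, and $a_2d_2\le\tau$ if $n\ge11$.
\end{lemma}

\begin{proof}
On $\cH$ there is a first block $J$ such that at most $\bar J-1$ of the $n$ p-values exceed $\alpha/J$. At least $n+1-\bar J$ indices have $P_i\le\alpha/J$, and each of them has $J_i=J$. Hence
\[
 \PP(\cH)\le\sum_i\sum_j\frac{\PP(P_i\le\alpha/j,\ J_i=j)}{n+1-\bar j}
 =\alpha\avg_i\EE\sum_{j\in\mathcal J_i}a_j,\qquad
 \mathcal J_i=\{j:J_i(x_j)=j\}.
\]
If $j<j'$ both belong to $\mathcal J_i$, then block $j$ fails to cross at $x_{j'}$. So every element of $\mathcal J_i$ except the largest is counted by $d_j$. The largest element contributes at most $1$. On the event defining $s$ it is neither $1$ nor $n$, and it contributes at most $1-b_n$. This proves the main inequality.

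Since $\PP\{J_i(x_1)=1\}=\alpha\theta$ for every $i$, we have $d_1\le\theta$. If $P_i\le\alpha/2$ and $J_i=2$ for some $i$, then exactly $n-1$ p-values are at most $\alpha/2$. Thus $\alpha^2a_2d_2$ is at most the probability of the latter event. Apply \eqref{eq:chernoff} with $D(10/11\,\|\,0.025)>\log20$.
\end{proof}

\subsection{The loss from inward movement}

Put
\[
 g_n(j)=\frac1{1.72}\log\frac{3.38+\log n}{3.38+\log j}.
\]

\begin{lemma}\label{lem:loss}
For a block $j<n$, write $T_l=t_j/\sigma_l$ and $z_l=\rho_ly/\sigma_l$. Then
\begin{equation}\label{eq:rate}
 \alpha d_j\le\max_i\EE\int_{x_j}^{x_n}
 \min\Bigl\{(n-1)\max_lz_l\phi(T_l+z_l),\
 \bar j\max_l\frac{z_l\phi(T_l)e^{-z_l(T_l-0.72)}}{0.475}\Bigr\}\frac{\dd y}y .
\end{equation}
Also $\EE\log(x_n/x_j)\le g_n(j)$. Consequently, with $k_1=0.74$ and $k_j=0.66$ for $j\ge2$,
\begin{equation}\label{eq:loss}
 d_j\le\frac1j\min\{0.22(n-1),\ k_j\bar j\}\,g_n(j).
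\end{equation}
\end{lemma}

\begin{proof}
Every $X_l(y)$ is nondecreasing, so it can enter $(-t_j,t_j)$ only through $-t_j$. At the infimum of the times when the crossing is lost, some coordinate $l$ with $\rho_l>0$ equals $-t_j$, and at most $\bar j-1$ others lie in $(-t_j,t_j)$. The time at which $X_l(y)=-t_j$ has density $z_l\phi(T_l+z_l)/y$. Let $\pi_l(y)$ be the conditional probability, given $X_l(y)=-t_j$, that at most $\bar j-1$ other coordinates lie in $(-t_j,t_j)$. Then
\[
 \alpha d_j\le\max_i\EE\int_{x_j}^{x_n}\sum_l\pi_l(y)\,z_l\phi(T_l+z_l)\frac{\dd y}y .
\]
The bound $\pi_l\le1$ gives the first term in \eqref{eq:rate}. For the second, we claim that
\begin{equation}\label{eq:slide}
 \sum_l\pi_l(y)\,\PP\{-t_j<X_l(y)<0\}\le\bar j .
\end{equation}

Fix $y$ and call $D_k=(t_j-|X_k(y)|)/\sigma_k$ the depth of coordinate $k$. For a given $l$, regression on $Y_l$ gives
\[
 X_k(y)=R_k+\gamma_k\{X_l(y)+t_j\},\qquad|\gamma_k|<\sigma_k/\sigma_l,\qquad k\ne i,l,
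\]
with $R$ independent of $X_l(y)$. The event that at most $\bar j-1$ of the $R_k$ lie in $(-t_j,t_j)$ has probability $\pi_l(y)$. Suppose it occurs and $-t_j<X_l(y)<0$. Every $k$ with $|R_k|\ge t_j$ then satisfies
\[
 D_k\le|\gamma_k|\{X_l(y)+t_j\}/\sigma_k<D_l .
\]
So at most $\bar j-1$ other coordinates are as deep as $l$. At most $\bar j$ indices $l$ can have this property at once, and \eqref{eq:slide} follows by taking expectations.

The standard normal law gives $[0,t_1]$ mass $0.475$, and its conditional mean there is below $0.72$. Jensen's inequality yields
\[
 \PP\{-t_j<X_l(y)<0\}=e^{-z_l^2/2}\int_0^{T_l}e^{-z_lv}\phi(v)\dd v
 \ge0.475\,e^{-z_l^2/2-0.72z_l}.
\]
Together with \eqref{eq:slide}, this proves \eqref{eq:rate}.

Next, use the variable $\ell=\log\{\alpha/p(x)\}$ for $x\ge t_1$. Sampford's inequality gives
\[
 \frac{\dd\log x}{\dd\ell}=\frac1{xh(x)},\qquad
 \frac{\dd\{xh(x)\}}{\dd\ell}=1+x\{h(x)-x\}\ge1.72 .
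\]
Since $t_1h(t_1)>4.58$, we have $xh(x)\ge1.72(2.66+\ell)$. The point $x_j$ corresponds to $\ell=\log j+\xi$, with $\xi$ standard exponential. For $u\ge2.66$,
\[
 \EE\frac1{u+\xi}
 \le\EE\Bigl\{\frac1{u+2}-\frac{\xi-2}{(u+2)^2}+\frac{(\xi-2)^2}{u(u+2)^2}\Bigr\}
 =\frac{u+1}{u(u+2)}\le\frac1{u+0.72}.
\]
Integrating from $\log j$ to $\log n$ gives $\EE\log(x_n/x_j)\le g_n(j)$.

Finally, use $ze^{-az}\le1/(ea)$, $T_l\ge t_j$, and $\phi(t_j)=\alpha h(t_j)/(2j)$. The two terms in \eqref{eq:rate} are at most $\alpha/j$ times
\[
 (n-1)\frac{h(t_j)}{2et_j}\qquad\text{and}\qquad
 \bar j\,\frac{h(t_j)}{0.95e(t_j-0.72)} .
\]
Both fractions decrease in $j$. The first is below $0.22$ at $j=1$. The second is below $0.74$ at $j=1$ and below $0.66$ at $j=2$.
\end{proof}

\subsection{Lower bounds for the margin}

Let $\bar\Lambda=\avg_{i\ne l}\Lambda(t_1,t_n;\rho_{il})$. With each inner sum taken on the line of $i$, put
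\[
 \delta=\frac1{\alpha(n-1)}\sum_i\sum_{l\ne i}\PP\{X_l(x_1)\le-t_n<X_l(x_n)\}.
\]
By the one-coordinate bound in the preceding proof, each summand is at most $0.22(\alpha/n)g_n(1)$. Hence $\delta\le0.22\,g_n(1)$.

\begin{lemma}\label{lem:margin}
For every admissible partition,
\begin{align}
 s&\ge0.952-\theta,\label{eq:m0}\\
 b_ns&\ge c_n(\bar\Lambda-\theta-\delta),\label{eq:m1}\\
 s&\ge\tfrac13+13\bar\rho^{\,2}-\theta\qquad\text{if }n\ge201.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Let $E_i$ be the event that $P_l\le\alpha/(n-1)$ for some $l\ne i$. It implies $J_i<n$. Thus $s\ge\beta/\alpha-\theta$, where $\beta=\avg_i\PP(E_i\mid P_i\le\alpha/n)$.

\citet{Anderson1955} shows that the centered Gaussian measure of a symmetric convex set is nonincreasing under translation along a ray from the origin. Hence $\PP(E_i\mid X_i=y)$ is nondecreasing in $|y|$. The events $\{P_i\le\alpha/(n-1)\}\cap E_i^c$ are disjoint, and the $i$th implies $E_k$ for $k\ne i$. For $\alpha/n\le u\le1$, it follows that
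\begin{align*}
 nu\beta&\ge\sum_k\PP(P_k\le u,\ E_k)
 \ge\sum_{i\ne k}\PP\Bigl(P_k\le u,\ P_i\le\frac\alpha{n-1},\ E_i^c\Bigr)\\
 &\ge n\alpha\Bigl\{u\avg_{i\ne k}\Lambda(p^{-1}(u),t_{n-1};\rho_{ik})-\beta\Bigr\}.
\end{align*}
Taking $u=1$ gives $\beta/\alpha\ge1/1.05$, and hence \eqref{eq:m0}. Taking $u=\alpha/2$ and applying Lemma~\ref{lem:pair} gives \eqref{eq:m2}.

For \eqref{eq:m1}, let $F_i$ be the fraction of indices $k\ne i$ with $|X_k(x_n)|\ge t_1$ on the line of $i$. Then $\avg_i\EE F_i=\alpha\bar\Lambda$. Cover the sample space by $\{J_i(x_1)=1\}$, the event defining $s$, and $\{J_i(x_n)=n\}$. Since $F_i\le1$,
\[
 \alpha\bar\Lambda\le\alpha\theta+\alpha s
 +\frac1{\alpha(n-1)}\sum_{i\ne k}\PP(P_i\le\alpha/n,\ J_i=n,\ P_k\le\alpha).
\]
For fixed $k$, the events in the sum are disjoint. Each forces some p-value other than $P_k$ to exceed $\alpha$, so $J_k>1$. Each also forces some p-value other than $P_k$ to be at most $\alpha/n$. The last term is therefore at most
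\[
 \frac1{n-1}\sum_k\PP\{J_k(x_1)>1,\ |X_l(x_1)|\ge t_n\text{ for some }l\ne k\},
\]
computed on the line of $k$. On this event, either $J_k(x_n)<n$, or a coordinate passes $-t_n$ between $x_1$ and $x_n$. Thus $\bar\Lambda\le\theta+s+ns/(n-1)+\delta$, which rearranges to \eqref{eq:m1}.
\end{proof}

\section{Bounds under strong correlations}\label{sec:strong}

As the correlations approach $\pm1$, the margin vanishes. The loss vanishes much faster.

\begin{proposition}\label{prop:strong}
If $r\ge0.6$, then $\PP(\cH)\le\alpha$.
\end{proposition}

\begin{proof}
Use singleton blocks. Put $\sigma=\sqrt{1-r^2}\le0.8$ and $T=t_1/\sigma>2.449$, and define
\[
 \Psi(v)=\frac{0.84\exp(-1.1v^2+0.432v)}{v-0.72}.
\]
In the second term of \eqref{eq:rate}, we have $T_l\ge t_j/\sigma$ and $z_l\ge0.6y/\sigma$. That term decreases in both variables on this range. Integrating over $y\ge t_j$ gives $\alpha d_j\le j\Psi(t_j/\sigma)$.

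Since $\dd(x^2)/\dd\ell=2x/h(x)\ge1.67$, we have $t_j^2\ge t_1^2+1.67\log j$. The exponent in $\Psi$ has derivative at most $-1.01$ with respect to $v^2$ for $v\ge2.449$. Hence $\Psi(t_j/\sigma)\le j^{-2.6}\Psi(T)$. Log-concavity of $\barPhi$ also gives
\[
 \alpha\delta\le n\barPhi\{(t_n+rt_1)/\sigma\}\le\barPhi(1.6T)\le0.04\Psi(T).
\]
Now $a_j\le1$, $c_n<1/4$, and $\sum_jj^{-1.6}<2.29$. For $n=3$, only $j=1,2$ occur and $a_2=3/4$. Therefore
\begin{equation}\label{eq:strongloss}
 \alpha\Bigl(\sum_{j<n}a_jd_j+c_n\delta\Bigr)\le
 \begin{cases}1.26\Psi(T),&n=3,\\2.3\Psi(T),&n\ge4.\end{cases}
\end{equation}

For the margin, let $G(y)=\PP(|ry+\sigma Z|\ge t_1)$ with $Z$ standard normal. This function increases for $y>0$. Lemmas~\ref{lem:pair} and~\ref{lem:spectral} give, with $m=\min(n,4)$,
\[
 \alpha(\bar\Lambda-\theta)\ge\EE\{G(x_n)-G(x_1)\}
 \ge\int_{t_1}^{t_m}\Bigl\{1-\frac{p(y)}\alpha\Bigr\}G'(y)\dd y .
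\]
On this interval $|t_1-ry|\le0.4t_1$, so
\[
 G'(y)=\frac r\sigma\,\phi\Bigl(\frac{t_1-ry}\sigma\Bigr)\bigl(1-e^{-2rt_1y/\sigma^2}\bigr)
 \ge0.749\,\phi(0.4T).
\]
The integral of the weight is $t_m-h(t_1)+\{h(t_m)-t_m\}/m$. It exceeds $0.166$ for $m=3$ and $0.24$ for $m=4$. Since $c_3=1/10$ and $c_n\ge1/7$ for $n\ge4$, the quantity $\alpha c_n(\bar\Lambda-\theta)$ is at least $0.0124\,\phi(0.4T)$ and $0.0255\,\phi(0.4T)$ in the two cases.

The ratio $\Psi(T)/\phi(0.4T)$ decreases in $T$ and is below $0.008$ at $T=2.449$. So these lower bounds exceed \eqref{eq:strongloss}. Apply \eqref{eq:m1} and Lemma~\ref{lem:decomp}.
\end{proof}

\section{Bounds in the presence of a weaker pair}\label{sec:weak}

We now assume $r<0.6$. By \eqref{eq:upper} and Lemma~\ref{lem:spectral},
\begin{equation}\label{eq:cap}
 \theta\le\min(\tau,5.25).
\end{equation}
A large value of $\theta$ weakens the bounds of Lemma~\ref{lem:margin}. It also forces a large eigenvalue, and hence large pair probabilities. To express this, put
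\[
 \kappa(v)=\frac1{2-\log_{20}v},\qquad\varrho_m(v)=\frac{m\kappa(v)-1}{m-1}.
\]
If $n\ge m$ and $\tau\ge v$, then $\bar\rho\ge\varrho_m(v)$. The derivative of $\varrho_m^2$ is a positive multiple of $\{m\kappa(v)-1\}\kappa(v)^2/v$. Differentiating its logarithm shows that $\varrho_m^2$ is concave wherever $m\kappa(v)>1$ and
\[
 3\kappa(v)+\frac{\kappa(v)}{m\kappa(v)-1}\le\log20 .
\]
The left side is convex as a function of $\kappa(v)$, and it is below $2.6$ at the endpoints of every interval used below. It is therefore enough to check our inequalities at those endpoints.

\subsection{Three true nulls}

\begin{proposition}\label{prop:three}
If $n=3$ and $r<0.6$, then $\PP(\cH)\le\alpha$.
\end{proposition}

\begin{proof}
Here $b_3=1/4$, $c_3=1/10$, and $\delta\le0.036$. Let $\mu_j$ bound $z_l\phi(T_l+z_l)$ in \eqref{eq:rate}. Then
\[
 d_1+\tfrac34d_2\le20\{2\mu_1g_3(1)+1.5\mu_2g_3(2)\}.
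\]
The function $z\phi(t+z)$ peaks where $z(z+t)=1$. So we may always take $\mu_1=0.00987$ and $\mu_2=0.00489$, and the loss is at most $0.073$. If $r>0.3$, then $T_l\ge t_j/\sqrt{0.91}$ and $z_l\ge0.3t_j/\sqrt{0.91}$. We may then take $\mu_1=0.00695$ and $\mu_2=0.00265$, and the loss is at most $0.05$.

If $\theta\le0.65$, then \eqref{eq:m0} gives $b_3s\ge0.075$. For $0.65\le\theta\le3$, we have
\[
 \bar\Lambda-\theta\ge1+14.9\varrho_3(\theta)^2-\theta .
\]
This concave function exceeds $0.94$, $0.80$, and $0.60$ at $\theta=0.65$, $2$, and $3$. For $0.65\le\theta\le2$, \eqref{eq:m1} thus gives $b_3s\ge0.076$. If $\theta>2$, then \eqref{eq:upper} forces $r>0.3$. For $2<\theta\le3$, the resulting margin $b_3s\ge0.056$ suffices.

If $\theta>3$, then $r>0.4$, and Lemma~\ref{lem:pair} gives
\[
 \bar\Lambda-\theta\ge4.4r^2-0.62r^4-7.89r^6\ge0.65,\qquad0.4\le r\le0.6 .
\]
Hence $b_3s\ge0.061$. In every case the margin covers the loss.
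\end{proof}

\subsection{From four to two thousand true nulls}

We divide this range into seven intervals $[n_0,n_1]$. Appendix~\ref{app:table} specifies admissible partitions for which
\[
 d_1\le e_1,\qquad a_2d_2\le e_2,\qquad\sum_{3\le j<n}a_jd_j\le e_3,\qquad\delta\le\delta_*,
\]
with the following constants. We write $e_*=e_1+e_2+e_3$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$n$&$e_1$&$e_2$&$e_3$&$e_*$&$\delta_*$\\
\midrule
4&0.132&0.021&0.006&0.159&0.044\\
5--6&0.183&0.046&0.025&0.254&0.055\\
7--10&0.224&0.071&0.080&0.375&0.067\\
11--20&0.274&0.095&0.257&0.626&0.082\\
21--60&0.342&0.123&0.324&0.789&0.102\\
61--200&0.406&0.148&0.355&0.909&0.121\\
201--2000&0.507&0.192&0.419&1.118&0.151\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}\label{prop:middle}
If $4\le n\le2000$ and $r<0.6$, then $\PP(\cH)\le\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:decomp}, the loss $\sum_{j<n}a_jd_j$ is at most $\min(\tau,e_1)+e_2+e_3$. For $n\ge11$, it is also at most $2\tau+e_3$. Take $L=16$ in the first three rows and $L=19$ in the others. Define
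\begin{align*}
 S_0(\tau)&=b_{n_0}(0.952-\tau),\\
 S_1(\tau)&=c_{n_0}\{1+L\varrho_{n_0}(\tau)^2-\tau-\delta_*\},\\
 S_2(\tau)&=b_{n_0}\{\tfrac13+13\varrho_{n_0}(\tau)^2-\tau\}.
\end{align*}
The constants $b_n$ and $c_n$ increase with $n$. By Lemmas~\ref{lem:pair} and~\ref{lem:margin}, these functions are lower bounds for $b_ns$ on the ranges used below, with $S_2$ used only in the last row. For $\tau>5.25$, \eqref{eq:cap} gives $b_ns\ge S_1(5.25)$. The following values are rounded down.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$n$&$\tau_0$&$S_0(\tau_0)$&$S_1(\tau_0)$&$S_1(e_1)$&$S_1(5.25)$\\
\midrule
4&0.40&0.184&0.216&--&0.178\\
5--6&0.25&0.263&0.292&--&0.288\\
7--10&0.15&0.334&0.385&--&0.429\\
11--20&0.01&0.423&0.375&0.643&0.847\\
21--60&0.01&0.447&0.473&0.816&1.002\\
61--200&0.01&0.463&0.551&0.952&1.115\\
201--2000&0.01&0.468&--&--&1.151\\
\bottomrule
\end{tabular}
\end{center}

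Suppose $\tau\le\tau_0$. In the first three rows, $S_0(\tau_0)\ge\min(\tau_0,e_1)+e_2+e_3$. In the other four, $S_0(\tau_0)\ge2\tau_0+e_3$. So the margin covers the loss.

Suppose $\tau>\tau_0$. In the first three rows, $S_1\ge e_*$ at $\tau_0$ and at $5.25$, and concavity completes the comparison. In the next three rows, $S_1(\tau_0)\ge\tau_0+e_2+e_3$, and $S_1\ge e_*$ at $e_1$ and at $5.25$. Apply concavity on $[\tau_0,e_1]$ and on $[e_1,5.25]$.

In the last row,
\[
 S_2(0.01)>0.66,\qquad S_2(0.507)>1.20,\qquad S_2(2)>1.22,\qquad S_1(2)>1.20 .
\]
The first value exceeds $\tau_0+e_2+e_3=0.621$, and the others exceed $e_*$. Use $S_2$ on $[0.01,0.507]$ and $[0.507,2]$, and use $S_1$ beyond $2$.
\end{proof}

\subsection{More than two thousand true nulls}

In this range the intermediate thresholds contribute little, and a direct comparison with the Bonferroni event works.

\begin{proposition}\label{prop:large}
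If $n>2000$ and $r<0.6$, then $\PP(\cH)\le\alpha$.
\end{proposition}

\begin{proof}
Let $B=\{\min_iP_i\le\alpha/n\}$, and let $J$ be the first index at which $\cH$ occurs. If $J=1$, all p-values are at most $\alpha$. If $2\le J\le80$, at least $0.96n$ of them are at most $\alpha/2$. We bound the latter probability by Markov's inequality and by \eqref{eq:chernoff}, with $D(0.96\,\|\,0.025)>3.37$.

If $J\ge81$ and $B$ fails, then at least $n+1-J$ p-values lie in intervals $(\alpha/(j+1),\alpha/j]$ with $J\le j\le n-1$. Give such a p-value weight $1/(n+1-j)$. The weights sum to at least one, so this event has probability at most
\[
 \alpha\sum_{j=81}^{n-1}\frac n{j(j+1)(n+1-j)}
 \le\alpha\Bigl(\frac1{81}+\frac{2\log n}{n+2}\Bigr)<0.02\alpha .
\]
With \eqref{eq:cap}, we obtain $\PP(\cH)\le\PP(B)+\alpha U(\kappa)$, where
\[
 U(\kappa)=\min(20^{1-1/\kappa},0.263)+\min(20e^{-3.37/\kappa},0.521)+0.02 .
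\]
It remains to show that $1-\PP(B)/\alpha\ge U(\kappa)$.

The inequality of \citet{Sidak1967} gives $\PP(B)\le1-(1-\alpha/n)^n$, so $1-\PP(B)/\alpha>0.0245$. Since $U(0.34)<0.024$, this settles $\kappa\le0.34$.

For larger $\kappa$, let $W$ be the standardized leading principal component of $X$. Its correlations $w_i$ with the $X_i$ satisfy $\avg_iw_i^2=\kappa$. Since $t_n>4.2$,
\[
 \PP(|W|\ge3\mid P_i\le\alpha/n)\ge Q(w_i^2),\qquad
 Q(v)=\barPhi\Bigl(\frac{3-4.2\sqrt v}{\sqrt{1-v}}\Bigr).
\]
The function $Q$ is increasing. At $v=0.27,\,0.39,\,0.50,\,0.62,\,0.78,\,0.96$, it exceeds
\[
 0.169,\quad0.314,\quad0.482,\quad0.690,\quad0.934,\quad0.999 .
\]
Each value exceeds $1.35v-0.365$ at the next grid point, the last grid point being $1$. This line is negative on $[0,0.27]$, so it lies below $Q$ throughout. Therefore
\[
 \PP(B)\le p(3)+\sum_i\PP(P_i\le\alpha/n,\ |W|<3)\le\alpha\{1-(1.35\kappa-0.42)\}.
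\]

Finally, $e^{-a/\kappa}$ is convex on $(0,1]$ for $a\ge2$. On $[0.34,0.7]$, drop both caps in $U$. The endpoint values are below $0.024$ and $0.46$, against $0.039$ and $0.525$ for $1.35\kappa-0.42$. On $[0.7,0.93]$, bound the first term by $0.263$ and drop the second cap. The endpoint values are below $0.45$ and $0.82$, against $0.525$ and $0.8355$. For $\kappa\ge0.93$, we have $U\le0.804$. Thus $U(\kappa)\le1.35\kappa-0.42$ on $[0.34,1]$.
\end{proof}

Propositions~\ref{prop:strong} and~\ref{prop:three}--\ref{prop:large} cover every $n\ge3$ and every nonsingular $\Sigma$. This proves Theorem~\ref{thm:main}.

\section{Conclusion}

For two-sided Gaussian tests at level $0.05$, Hochberg's procedure needs no assumption on the correlations or on the number of tests. The guarantee passes to every step-up procedure with smaller thresholds. This contrasts with the BH procedure, which can exceed its nominal level in the same model.

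The decomposition in Lemma~\ref{lem:decomp} is not tied to one level, but we have compared loss and margin only at $0.05$. Other levels and studentized statistics are not covered. The Simes conjecture also remains open. Its thresholds give $a_j=1$ at every rank, so the margin used here is absent.

\section*{Statement on AI use}
This paper was written by an AI model. Its numerical constants were evaluated from the displayed formulas without software.

\appendix
\section*{Appendices}
Appendix~\ref{app:pair} proves the pair bounds. Appendix~\ref{app:table} derives the loss table used in Proposition~\ref{prop:middle}.

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

Symmetry gives the dependence on $|\rho|$. Monotonicity in $x$ holds because $\PP(|Z|\ge t\mid Z'=y)$ is nondecreasing in $|y|$. Mehler's expansion in the Hermite polynomials $\mathrm{He}_k$ gives
\[
 \Lambda(t_1,t_1;\rho)=1+\sum_{k\ge1}\frac{\{\mathrm{He}_{2k-1}(t_1)h(t_1)\}^2}{(2k)!}\rho^{2k}.
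\]
The coefficients in the sum are nonnegative and total $19$. The first two are $10.497\ldots$ and $0.619\ldots$, which proves \eqref{eq:upper}.

For the lower bounds, take $0\le\rho<1$ and put
\[
 u=\frac{\rho^2}{1-\rho^2},\quad c=tx,\quad A=\frac{t^2+x^2}2,\quad
 y=c\sqrt{u(1+u)},\quad L_0=\frac{c\,h(t)h(x)}2 .
\]
The derivative of a bivariate normal orthant probability in $\rho$ is the density at its corner \citep{Plackett1954}. Summing over four orthants gives
\[
 \frac{\partial\Lambda}{\partial(\rho^2)}=L_0F(u),\qquad
 F(u)=(1+u)^{3/2}e^{-Au}\frac{\sinh y}y>0 .
\]
This proves monotonicity in $|\rho|$. We show that $F\ge1$ on $[0,u_*]$ and that $F$ is log-concave on $[u_*,\infty)$, for the values of $u_*$ in the table below.

Write $\sinh y/y=\prod_k(1+q_k)$ with $q_k=y^2/(k\pi)^2$. The inequality $\log(1+q)\ge q/(1+q/2)$ and Cauchy--Schwarz give
\[
 \log\frac{\sinh y}y\ge\frac{(\sum q_k)^2}{\sum q_k+\frac12\sum q_k^2}=\frac{5y^2}{30+y^2}.
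\]
Hence
\[
 \frac{\log F(u)}u+A\ge\frac{3\log(1+u)}{2u}+\frac5{u+30/\{c^2(1+u)\}} .
\]
The first term decreases, and the second denominator is convex. Bounding each by its endpoint values on $[0,u_*]$ gives the lower bound $M$ in the table. Since $M>A$, we have $F\ge1$ there.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$(t,x)$&$c$&$L_0$&$u_*$&$A$&$M$\\
\midrule
$(t_1,t_3)$&4.692&14.95&$1/3$&4.786&4.96\\
$(t_1,t_4)$&4.895&16.14&$1/3$&5.040&5.22\\
$(t_1,t_{10})$&5.502&19.96&$1/3$&5.860&5.93\\
$(t_2,t_{200})$&8.209&41.49&$1/8$&9.218&11.01\\
\bottomrule
\end{tabular}
\end{center}

Next,
\[
 \log F=\log(1+u)-\tfrac12\log u+y-Au+\log(1-e^{-2y})-\log(2c).
\]
The term $\log(1-e^{-2y})$ is concave in $u$, because $y$ is concave. The sum of the other terms has nonpositive second derivative exactly when
\[
 \tfrac c2\rho(1-\rho^2)+2\rho^4\ge1 .
\]
For $c=4.69$, the left side increases in $\rho$ and exceeds one at $\rho=1/2$. So the condition holds for $u\ge1/3$ in all four cases. In the last case, the first summand alone exceeds one for $1/3\le\rho\le1/2$, which covers $1/8\le u\le1/3$.

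Since $L\le L_0$, the set where $L_0F\ge L$ is an interval starting at zero. Thus $\Lambda-1-L\rho^2$ first increases and then possibly decreases. It equals zero at $\rho=0$ and $1/p(t)-1-L\ge0$ at $\rho=1$. It is therefore nonnegative throughout.\qed

\section{The loss table}\label{app:table}

In every row, $e_1$ and $\delta_*$ round up $\min\{0.22(n_1-1),0.74\}\,g_{n_1}(1)$ and $0.22\,g_{n_1}(1)$.

For $4\le n\le10$, use singleton blocks and evaluate \eqref{eq:loss} term by term. This gives the following upper bounds.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$n$&4&5&6&7&8&9&10\\
\midrule
$a_2d_2$&0.021&0.033&0.046&0.061&0.065&0.068&0.071\\
$\sum_{j\ge3}a_jd_j$&0.006&0.014&0.025&0.037&0.051&0.065&0.080\\
\bottomrule
\end{tabular}
\end{center}

For $n\ge11$, put $m=\lceil n/2\rceil$ and use the blocks
\[
 \{1\},\ \{2\},\qquad[j,\min(2j-1,m-1)]\ \text{ for }j=3,6,12,\ldots<m,
\]
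followed by $[m,n-3]$, $\{n-2\}$, $\{n-1\}$, and $\{n\}$. The partition is admissible. Indeed, $a_3\le n/\{3(n-4)\}\le a_2$, the later doubling blocks have $a_j<1/3$, and $a_m\le1/2$. The entry $e_2$ rounds up $0.33\,n_0g_{n_1}(2)/(n_0-1)$.

We use $g_n(j)\le\log(n/j)/\{1.72(3.38+\log j)\}$. By the first bound in \eqref{eq:loss}, the blocks $m$, $n-2$, and $n-1$ contribute at most $0.0172$, $0.0023$, and $0.0014$. Their total is below $0.021$.

For a doubling block, $n/(n+1-\bar j)\le1+4j/n$. The second bound in \eqref{eq:loss} gives
\[
 a_jd_j\le0.66\Bigl(\frac{2j-1}{j^2}+\frac8n\Bigr)g_n(j).
\]
The midpoint inequality for the convex function $k\mapsto\{\log(n/3)-k\log2\}_+$ shows that
\[
 0.66\,\frac8n\sum_jg_n(j)\le\frac{0.686}n\cdot\frac{\log^2(\sqrt2\,n/3)}{2\log2}
 \le\frac{\log^2(n/2)}{2n}.
\]
The last expression is at most $e^{-2}$ and decreases for $n\ge15$. Thus we may take
\[
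 e_3\ge0.66\,\Gamma_{n_1}+\max_{n\ge n_0}\frac{\log^2(n/2)}{2n}+0.021,\qquad
 \Gamma_n=\sum_{j=3,6,12,\ldots<n/2}\frac{2j-1}{j^2}\,g_n(j).
\]
For the last four rows, $\Gamma_{n_1}$ is at most $0.1513$, $0.2596$, $0.3607$, and $0.5221$. The middle term is at most $0.13534$, $0.13165$, $0.09575$, and $0.05288$. These values give the stated entries.

\end{document}
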